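\documentclass[reqno,11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{notat}{Notations and conventions}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\cont}{cont}
\newcommand{\kk}{\Bbbk}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\ant}{\mathsf{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\rhk}{\rightharpoonup}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\HSpec}{H\text{-}\!\Spec}
\newcommand{\byH}{{:}H}

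\begin{document}

\title{Prime Strata and Content Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an integral action of a cocommutative Hopf algebra on an algebra $A$ over an algebraically closed field, Lorenz, Nguyen and Yammine matched each stratum of $\Spec A$ with the set of stable primes of a commutative algebra. We give a short proof of their theorem by writing the bijection down as a content ideal. Stability can then be read off from the generators, and the ring theory reduces to one lemma on linear independence.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{}
Let $H$ be a Hopf algebra over a field $\kk$ and let $A$ be a left $H$-module algebra, with action $h\otimes a\mapsto h.a$. By an \emph{$H$-ideal} we mean an $H$-stable two-sided ideal. Each ideal $J$ of $A$ contains a largest $H$-ideal, its \emph{core}
\[
J\byH=\{a\in A\mid H.a\subseteq J\}.
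\]
A proper $H$-ideal $I$ is \emph{$H$-prime} if nonzero $H$-ideals of $A/I$ always have nonzero product. These ideals form a set $\HSpec A$ which includes the cores of all primes. Hence $\Spec A$ is the disjoint union of the \emph{strata}
\[
\Spec_IA=\{P\in\Spec A\mid P\byH=I\}\qquad(I\in\HSpec A).
\]
The strata were described in terms of commutative algebras by Goodearl and Letzter \cite{GL} for tori acting on noetherian algebras, by Lorenz \cite{L09} for connected algebraic groups, and by Lorenz, Nguyen and Yammine \cite{LNY} for integral actions of cocommutative Hopf algebras. The purpose of this note is to give a simpler proof of the last result.

\subsection{}\label{SS:setting}
Assume that $H$ is cocommutative, that $\kk$ is algebraically closed, and that the action is \emph{integral}. This means that it comes from a comodule algebra structure
\[
\delta\colon A\to A\otimes\cO,\quad a\mapsto a_0\otimes a_1,
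\qquad\text{by the rule}\quad h.a=a_0\gen{a_1,h},
\]
where $\cO$ is a Hopf subalgebra of the finite dual $H^\circ$ and a (necessarily commutative) domain. We let $H$ act on $\cO$ by $h\rhk f=f_1\gen{f_2,h}$.

Any $I\in\HSpec A$ is then prime (Lemma~\ref{L:prime}). So the center $K=\cC(A/I)$ of the symmetric ring of quotients $\Q(A/I)$ is a field. The statement of the theorem involves an action of $H$ on $K$, which is defined as follows. The Hopf algebra $H$ is pointed \cite[Lemma 8.0.1]{Sw}. An action of a pointed Hopf algebra on a prime algebra has a unique extension to the symmetric ring of quotients \cite{Mo}, and a cocommutative Hopf algebra stabilizes the center of any module algebra \cite[Proposition 4]{Co}. With the diagonal action,
\[
C_I=K\otimes\cO
\]
is thus a commutative $H$-module algebra. Write $\Spec^HC_I$ for the set of its $H$-stable prime ideals. For $P\in\Spec_IA$, we define $c(P)$ to be the ideal of $C_I$ generated by the elements
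\begin{equation}\label{E:c}
\lambda(a_0+I)\otimes\ant a_1
\qquad\big(a\in P,\ \ \lambda\in\Hom_K((A/I)K,K)\big),
\end{equation}
where $\ant$ is the antipode. Except for this formula, the following is \cite[Theorem 1]{LNY}.

\begin{thm}\label{T:main}
Suppose that a cocommutative Hopf algebra $H$ over an algebraically closed field acts integrally on an algebra $A$, and let $I\in\HSpec A$. Then $P\mapsto c(P)$ maps $\Spec_IA$ bijectively onto $\Spec^HC_I$. Moreover, all $P,P_1,P_2\in\Spec_IA$ satisfy:
\begin{enumerate}
\item[(i)] $P_1\subseteq P_2\iff c(P_1)\subseteq c(P_2)$;
\item[(ii)] $\Fract(C_I/c(P))\cong\cC((A/P)\otimes\cO)$.
\end{enumerate}
\end{thm}

\subsection{}
To compare the two proofs, take $I=0$. The argument of \cite{LNY} follows \cite{L09}, whose strategy has its origin in work of M{\oe}glin--Rentschler and Vonessen (e.g., \cite{MR}, \cite{Vo}). It moves a prime through the four algebras
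\[
A,\qquad A\otimes\cO,\qquad AK\otimes\cO,\qquad K\otimes\cO .
\]
The last two steps are quoted from \cite[Propositions 5 and 6]{L09}. They depend on the fact that $AK$ is centrally closed \cite{BM}, on the description of primes in tensor products with a centrally closed algebra \cite[Lemma 3]{L08}, on the extension of centralizing maps to central closures \cite[Lemma 4]{L08}, and on Matczuk's theorem on extended centers of tensor products \cite{Mat}. In order to keep track of $H$-stability, one must then prove that the extended maps are equivariant, which is done by a continuity argument \cite[\S3.1]{LNY}.

We keep the first step, in the short form given in Section~\ref{S:actions}, and replace all the rest by taking contents in the sense of Gauss (cf.\ \cite{OR}). None of the results just listed is used. The ideal $c(P)$ is $H$-stable because $H$ maps the set of generators \eqref{E:c} into itself (\S\ref{SSS:stable}). The remaining ring theory, including (ii), follows from a lemma due to Erickson, Martindale and Osborn \cite{EMO}, which we prove in Section~\ref{S:content}. The semiprimeness theorem \cite[Theorem 2]{LNY} is independent of Theorem~\ref{T:main} and is not discussed here.

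Apart from the definition of the action on $K$, we take two things for granted. One consists of the basic properties (Q1), (Q2) of the symmetric ring of quotients recalled below. The other is that a tensor product of two commutative domains over an algebraically closed field is a domain \cite[Chap.~III, \S15]{ZS}.

\begin{notat}
Algebras are associative with $1$, and $\otimes$ means $\otimes_\kk$. Summation signs are omitted in Sweedler notation. The antipodes of $H$ and $\cO$ are both written $\ant$; so $\gen{\ant f,h}=\gen{f,\ant h}$. Tensor products of $H$-modules carry the diagonal action. Since $H$ is cocommutative, tensor products of $H$-module algebras are $H$-module algebras.
\end{notat}

\section{Content ideals}\label{S:content}

No Hopf algebra is involved in this section. We fix a prime $\kk$-algebra $A$ and put $K=\cC A$ and $\tA=AK\subseteq\Q A$.

\subsection{Linear independence over the extended center}

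We use the following standard facts; see \cite[Appendix E]{L18} or \cite[Chapter 2]{BMM}.
\begin{enumerate}
\item[(Q1)] Each $q\in\Q A$ satisfies $Nq\subseteq A$ for some nonzero ideal $N$ of $A$. If $Nq=0$ for a nonzero ideal $N$, then $q=0$.
\item[(Q2)] $K$ is a field, and each $A$-bimodule map from an ideal of $A$ to $A$ is multiplication by an element of $K$.
\end{enumerate}
The last assertion also holds for a bimodule map $\varphi$ from an ideal $J$ of $A$ to $\tA$. Indeed, $\varphi$ is multiplication by some $\kappa\in K$ on the ideal $\varphi^{-1}(A)$. Given $x\in J$, choose $N\neq0$ with $N\varphi(x)\subseteq A$. Then $Nx\subseteq\varphi^{-1}(A)$, whence $N(\varphi(x)-\kappa x)=0$ and $\varphi(x)=\kappa x$.

The algebra $E=A\otimes A^{\mathrm{op}}$ operates on every algebra containing $A$, by maps of the form $x\mapsto\sum_ju_jxv_j$ with $u_j,v_j\in A$. These maps preserve ideals and commute with multiplication by central elements. The next lemma goes back to \cite{EMO}; see also \cite[Theorem 2.3.3]{BMM}. Its proof is the induction familiar from Jacobson's density theorem.

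\begin{lem}\label{L:density}
Let $a_1,\dots,a_n\in A$ and let $q\in\tA$ lie outside $\sum_iKa_i$. Then some $\theta\in E$ annihilates all $a_i$ but not $q$.
\end{lem}

\begin{proof}
For $n=0$, take $\theta=1$. Let $n>0$ and suppose that no such $\theta$ exists. Let $L$ be the left ideal of $E$ that annihilates $a_1,\dots,a_{n-1}$. Then $\theta a_n\mapsto\theta q$ $(\theta\in L)$ is a well-defined bimodule map from the ideal $La_n$ of $A$ to $\tA$. It is multiplication by some $\kappa\in K$, and so $L$ annihilates $q-\kappa a_n$. This element lies outside $\sum_{i<n}Ka_i$, contrary to the inductive hypothesis.
\end{proof}

Let $D$ be a commutative $K$-algebra. Since $A$ spans $\tA$ over $K$, any $x\in\tA\otimes_KD$ can be written as $x=\sum_ia_iz_i$, with $z_i\in D$ and with $K$-linearly independent $a_i\in A$. We call the $z_i$ \emph{coefficients} of $x$. Lemma~\ref{L:density} isolates any one of them: if $\theta$ annihilates all $a_j$ except $a_i$, then
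\begin{equation}\label{E:isolate}
\theta x=bz_i\qquad\text{with}\quad 0\neq b=\theta a_i\in A.
\end{equation}

\subsection{Contents and primes}\label{SS:content}

Let $\cO$ be any nonzero commutative $\kk$-algebra and put
\[
C=K\otimes\cO,\qquad R=A\otimes\cO\ \subseteq\ T=\tA\otimes\cO=\tA\otimes_KC.
\]
By (Q1) and primeness of $A$, we can \emph{clear denominators}: for each finite $X\subseteq T$, there is a nonzero ideal $N$ of $A$ with $NX\subseteq R$. Note also that $NR=RN$ for every ideal $N$ of $A$.

The \emph{content} of a subset $X\subseteq T$ is the ideal $\cont X$ of $C$ generated by the elements $(\lambda\otimes\Id)x$ with $x\in X$ and $\lambda\in\Hom_K(\tA,K)$. If $x=\sum_ia_iz_i$ as above, then $(\lambda\otimes\Id)x=\sum_i\lambda(a_i)z_i$, and the scalars $\lambda(a_i)$ can be prescribed at will. So $\cont X$ is also generated by the coefficients of the elements of $X$. In particular,
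\begin{equation}\label{E:pure}
\cont(az)=Cz\qquad(0\neq a\in A,\ z\in C).
\end{equation}
In the other direction, an ideal $\fa$ of $C$ gives the following ideal of $R$:
\[
\fa^\flat=\{x\in R\mid\cont x\subseteq\fa\}=R\cap T\fa=\Ker\big(R\to\tA\otimes_K(C/\fa)\big).
\]
The correspondence below is the composite of those in \cite[Propositions 5 and 6]{L09}, for a commutative second factor. With contents, it comes directly from \eqref{E:isolate}. For part (c), compare also \cite[Theorem 3.5]{EMO} and \cite[Lemma 7]{L08}.

\begin{prop}\label{P:content}
\begin{enumerate}
\item[(a)] Every ideal $\fa$ of $C$ satisfies $\cont\fa^\flat=\fa$.
\item[(b)] Let $\fP\in\Spec R$ with $\fP\cap A=0$. Then $\fp=\cont\fP$ is prime and $\fP=\fp^\flat$.
\item[(c)] Let $\fp\in\Spec C$. Then $\fp^\flat$ is prime, $\fp^\flat\cap A=0$, and $\cC(R/\fp^\flat)\cong\Fract(C/\fp)$.
\end{enumerate}
\end{prop}

\begin{proof}
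(a) Given $z\in\fa$, choose $0\neq a\in A$ with $az\in R$. Then $az\in\fa^\flat$, and so $z\in\cont\fa^\flat$ by \eqref{E:pure}. The other inclusion holds by definition.

(b) Put
\[
U=\{t\in T\mid Nt\subseteq\fP\text{ for some nonzero ideal $N$ of $A$}\}.
\]
This set is closed under addition, because $A$ is prime. It is a left ideal of $T$, since $Nt\subseteq\fP$ and $N't'\subseteq R$ imply $NN't't\subseteq NRt=RNt\subseteq\fP$. If $z$ is a coefficient of an element of $\fP$, then \eqref{E:isolate} gives $bz\in\fP$ with $0\neq b\in A$; so $AbAz\subseteq\fP$ and $z\in U$. Hence $T\fp\subseteq U$. Each $x\in\fp^\flat$ therefore satisfies $NRx=RNx\subseteq\fP$ for some $N\neq0$. As $\fP$ is prime and does not contain $N$, we get $x\in\fP$. The inclusion $\fP\subseteq\fp^\flat$ is clear; so $\fP=\fp^\flat$.

In particular, $\fp\neq C$. Suppose that $zz'\in\fp$ with $z,z'\in C$, and choose $0\neq a\in A$ with $az,az'\in R$. Then $(az)R(az')\subseteq\fp^\flat=\fP$. So $az$ or $az'$ lies in $\fP$, and \eqref{E:pure} puts $z$ or $z'$ in $\fp$.

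(c) Put $F=\Fract(C/\fp)$ and identify $W=R/\fp^\flat$ with the image of $R$ in $\tA\otimes_KF$. Then
\[
A\subseteq W\subseteq\tA\otimes_KF,
\]
which shows that $\fp^\flat\cap A=0$. By \eqref{E:isolate}, any two nonzero ideals of $W$ contain elements $bz$ and $b'z'$, respectively, with $b,b'\in A$ and $z,z'\in F$ all nonzero. Their product contains $bAb'zz'\neq0$. Thus $W$ is prime.

For $z\in F$, consider the ideal $W_z=\{w\in W\mid zw\in W\}$ of $W$. It is nonzero: writing $z=u/v$ with $u,v\in C/\fp$ and choosing $0\neq a\in A$ with $au,av\in W$, we have $0\neq av\in W_z$. By (Q2) for $W$, there is a unique $\hat z\in\cC W$ with $\hat zw=zw$ for all $w\in W_z$. The map $z\mapsto\hat z$ respects the sum and the product of $z,z'\in F$, as one sees by evaluating on the nonzero ideal $W_zW_{z'}$. So it is an embedding of fields $F\to\cC W$.

To prove surjectivity, let $\zeta\in\cC W$ and pick $0\neq x\in W$ with $y=\zeta x\in W$. Write $x=\sum_ia_iv_i$ and $y=\sum_ia_iu_i$ with the same $K$-independent $a_i\in A$, with $u_i,v_i\in F$, and with $v_1\neq0$. An operator $\theta$ as in \eqref{E:isolate} produces the elements $\theta x=bv_1\neq0$ and $\theta y=bu_1$ of $W$. For $z=u_1/v_1$, we obtain $\theta x\in W_z$ and $\hat z\,\theta x=\theta y=\zeta\,\theta x$. Since $\cC W$ is a field, $\zeta=\hat z$.
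\end{proof}

\section{Integral actions}\label{S:actions}

From now on, $H$, $A$ and $\cO$ are as in \S\ref{SS:setting}. We continue to write $R=A\otimes\cO$, although $A$ need not be prime. Since $R=A\cO$ with $\cO$ central, primes of $R$ contract to primes of $A$.

\subsection{An identity}

Put $\rho a=a_0\otimes\ant a_1\in R$ for $a\in A$. For $H$-modules $V$ and $M$, recall that $H$ acts on $\Hom_\kk(V,M)$ by $(h.\lambda)(v)=h_1.\lambda(\ant h_2.v)$. Every $\lambda\in\Hom_\kk(A,M)$ satisfies
\begin{equation}\label{E:key}
h.\big(\lambda(a_0)\otimes\ant a_1\big)
=h_1.\lambda(a_0)\gen{a_1,\ant h_2}\otimes\ant a_2
=(h.\lambda)(a_0)\otimes\ant a_1 .
\end{equation}
For $\lambda=\Id_A$, this says that $\rho a$ is $H$-invariant.

\subsection{Ideals of $A\otimes\cO$}

Since $\cO$ is commutative, $a\otimes f\mapsto(\delta a)f$ is an algebra endomorphism of $R$. By the antipode axiom, it has the inverse
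\[
\Psi\colon R\to R,\qquad a\otimes f\mapsto(\rho a)f.
\]
As in \cite{LNY}, we attach to each ideal $J$ of $A$ the ideal
\[
J'=\Psi(J\otimes\cO)=(\rho J)\cO
\]
of $R$. The map $J\mapsto J'$ preserves and reflects inclusions, and $R/J'\cong(A/J)\otimes\cO$. The two lemmas below are contained in \cite[Sections 1 and 2]{LNY}; we prove them directly. The computation in (b) is the one behind the structure theorem for Hopf modules \cite[Theorem 4.1.1]{Sw}.

\begin{lem}\label{L:twist}
\begin{enumerate}
\item[(a)] $J'\cap A=J\byH$ for every ideal $J$ of $A$.
\item[(b)] Every $H$-ideal of $R$ has the form $J'$ for an ideal $J$ of $A$.
\item[(c)] $J'$ is prime if and only if $J$ is prime.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U\subseteq V$ be vector spaces. Since $(V/U)\otimes\cO$ embeds in $\Hom_\kk(H,V/U)$, an element of $V\otimes\cO$ lies in $U\otimes\cO$ exactly if its values at all $h\in H$ lie in $U$.

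(a) By this remark, $J\byH=\delta^{-1}(J\otimes\cO)$, and $\delta$ is the restriction of $\Psi^{-1}$ to $A$.

(b) Let $U$ be the preimage under $\Psi$ of an $H$-ideal. Invariance of $\rho a$ gives $h.\Psi(a\otimes f)=\Psi(a\otimes(h\rhk f))$. So the ideal $U$ is stable under $\rhk$ in the second factor. For $x=\sum a\otimes f\in U$, the remark now gives $\sum(a\otimes f_1)\otimes f_2\in U\otimes\cO$. Applying the map $u\otimes g\mapsto u\,\ant g_1\otimes g_2$, which preserves $U\otimes\cO$, we find
\[
\sum(a\otimes1)\otimes f=\sum(a\otimes f_1\ant f_2)\otimes f_3\in U\otimes\cO.
\]
Thus $x\in J\otimes\cO$ with $J=U\cap A$, and so $U=J\otimes\cO$.

(c) If $J$ is prime, then $\cC(A/J)\otimes\cO$ is a domain, because $\kk$ is algebraically closed. Proposition~\ref{P:content}(c), applied to $A/J$ and $\fp=0$, shows that $(A/J)\otimes\cO\cong R/J'$ is prime. Conversely, if $J'$ is prime, then so are $J\otimes\cO$ and its contraction $J$.
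\end{proof}

\begin{lem}\label{L:prime}
Every $I\in\HSpec A$ is prime.
\end{lem}

\begin{proof}
Since each $H.a$ is finite dimensional, Zorn's Lemma provides an ideal $P$ that is maximal among those with core $I$. If $J_1,J_2$ are ideals properly containing $P$, then $J_1J_2$ contains the $H$-ideal $(J_1\byH)(J_2\byH)\nsubseteq I$, and so $J_1J_2\nsubseteq P$. Thus $P$ is prime. By Lemma~\ref{L:twist}, so are $P'$ and its contraction $P'\cap A=I$.
\end{proof}

\section{Prime strata}

\subsection{Proof of Theorem~\ref{T:main}}

The coaction $\delta$ passes to $A/I$, so we may assume that $I=0$. Then $A$ is prime and the notation of \S\ref{SS:content} applies, with $C=C_0$. The extended action on $\Q A$ stabilizes $K$ and $\tA=AK$. Hence $T$ is an $H$-module algebra, with $H$-stable subalgebras $R$ and $C$. For any ideal $J$ of $A$, put
\[
c(J)=\cont(\rho J)=\cont J'.
\]
This ideal is generated by the elements $\lambda(a_0)\otimes\ant a_1$ with $a\in J$ and $\lambda\in\Hom_K(\tA,K)$, in agreement with \eqref{E:c}.

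\subsubsection{}\label{SSS:stable}
\emph{The ideal $c(J)$ is $H$-stable.} If $\lambda\colon\tA\to K$ is $K$-linear, then so is $h.\lambda$. Indeed, for $q\in\tA$ and $\kappa\in K$,
\[
\begin{aligned}
(h.\lambda)(q\kappa)&=h_1.\big(\lambda(\ant h_3.q)\,(\ant h_2.\kappa)\big)\\
&=\big(h_1.\lambda(\ant h_4.q)\big)\big((h_2\ant h_3).\kappa\big)=(h.\lambda)(q)\,\kappa.
\end{aligned}
\]
By \eqref{E:key}, each $h\in H$ therefore sends the given generators of $c(J)$ to generators.

\subsubsection{}\label{SSS:into}
\emph{The map $c$ sends $\Spec_0A$ to $\Spec^HC$ and satisfies} (i) \emph{and} (ii). Let $P\in\Spec_0A$. By Lemma~\ref{L:twist}, $P'$ is prime and $P'\cap A=0$. Proposition~\ref{P:content}(b) shows that the $H$-ideal $c(P)$ is prime and that $P'=c(P)^\flat$. Consequently, for every ideal $J$ of $A$,
\begin{equation}\label{E:order}
J\subseteq P\iff J'\subseteq c(P)^\flat\iff c(J)\subseteq c(P).
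\end{equation}
This proves (i), and with it injectivity. Since $(A/P)\otimes\cO\cong R/c(P)^\flat$, Proposition~\ref{P:content}(c) gives (ii).

\subsubsection{}
\emph{Surjectivity.} Let $\fp\in\Spec^HC$. The ideal $\fp^\flat=R\cap T\fp$ is $H$-stable. By Proposition~\ref{P:content}(c), it is prime and meets $A$ in $0$. Lemma~\ref{L:twist} therefore gives $\fp^\flat=P'$ for some $P\in\Spec_0A$. Finally, $c(P)=\cont\fp^\flat=\fp$ by Proposition~\ref{P:content}(a). \qed

\subsection{Complements}

\subsubsection{}
The bijection of \cite[\S3.2]{LNY} sends $P$ to a prime $\fp$ with $R\cap T\fp=P'$. By Proposition~\ref{P:content}(a), it coincides with the map given by \eqref{E:c}.

\subsubsection{}
The proof also shows that $c$ is a homeomorphism for the Jacobson--Zariski topologies. Indeed, each closed subset of $\Spec^HC$ is defined by an $H$-ideal, namely the intersection of its members. Each $H$-ideal of $C$ has the form $c(J)$, by Lemma~\ref{L:twist}(b) and Proposition~\ref{P:content}(a). So \eqref{E:order} matches the closed sets on the two sides.

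\subsubsection{}
Since $\rho$ is an algebra map, $\rho^{-1}(\fa^\flat)$ is an ideal of $A$ for every ideal $\fa$ of $C$. In \eqref{E:c}, it is therefore enough to let $a$ run over a set of ideal generators of $P$.

\begin{example}
Let $A=\kk\gen{x,y}/(xy+yx)$ with $\operatorname{char}\kk\neq2$, and let the torus $(\kk^\times)^2$ act by rescaling $x$ and $y$. Thus $\cO=\kk[s^{\pm1},t^{\pm1}]$, $\delta x=x\otimes s$ and $\delta y=y\otimes t$. Here $K=\kk(u,v)$ with $u=x^2$ and $v=y^2$. The ideal $P=(u-1,v-1)$ has $A/P\cong\mathrm{M}_2(\kk)$ and contains no monomial; so $P\in\Spec_0A$. Formula \eqref{E:c} gives $c(P)=(us^{-2}-1,\ vt^{-2}-1)$. Hence $C/c(P)\cong\kk(s,t)$, which is the extended center of $\mathrm{M}_2(\kk)\otimes\cO$, as (ii) requires.
\end{example}

\begin{thebibliography}{99}

\bibitem{BM}
W.~E. Baxter and W.~S. Martindale III, \emph{Central closure of semiprime nonassociative rings}, Comm. Algebra \textbf{7} (1979), 1103--1132.

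\bibitem{BMM}
K.~I. Beidar, W.~S. Martindale III, and A.~V. Mikhalev, \emph{Rings with generalized identities}, Marcel Dekker, New York, 1996.

\bibitem{Co}
M. Cohen, \emph{Smash products, inner actions and quotient rings}, Pacific J. Math. \textbf{125} (1986), 45--66.

\bibitem{EMO}
T.~S. Erickson, W.~S. Martindale III, and J.~M. Osborn, \emph{Prime nonassociative algebras}, Pacific J. Math. \textbf{60} (1975), 49--63.

\bibitem{GL}
K.~R. Goodearl and E.~S. Letzter, \emph{The Dixmier--Moeglin equivalence in quantum coordinate rings and quantized Weyl algebras}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1381--1403.

\bibitem{L08}
M. Lorenz, \emph{Group actions and rational ideals}, Algebra Number Theory \textbf{2} (2008), 467--499; arXiv:0801.3472.

\bibitem{L09}
M. Lorenz, \emph{Algebraic group actions on noncommutative spectra}, Transform. Groups \textbf{14} (2009), 649--675; arXiv:0809.5205.

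\bibitem{L18}
M. Lorenz, \emph{A tour of representation theory}, Graduate Studies in Mathematics, vol. 193, Amer. Math. Soc., Providence, RI, 2018.

\bibitem{LNY}
M. Lorenz, B. Nguyen, and R. Yammine, \emph{Actions of cocommutative Hopf algebras}, J. Algebra \textbf{546} (2020), 703--722; arXiv:1907.06958.

\bibitem{Mat}
J. Matczuk, \emph{Central closure of semiprime tensor products}, Comm. Algebra \textbf{10} (1982), 263--278.

\bibitem{MR}
C. M{\oe}glin and R. Rentschler, \emph{Orbites d'un groupe alg\'ebrique dans l'espace des id\'eaux rationnels d'une alg\`ebre enveloppante}, Bull. Soc. Math. France \textbf{109} (1981), 403--426.

\bibitem{Mo}
S. Montgomery, \emph{Biinvertible actions of Hopf algebras}, Israel J. Math. \textbf{83} (1993), 45--71.

\bibitem{OR}
J. Ohm and D.~E. Rush, \emph{Content modules and algebras}, Math. Scand. \textbf{31} (1972), 49--68.

\bibitem{Sw}
M.~E. Sweedler, \emph{Hopf algebras}, W.~A. Benjamin, New York, 1969.

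\bibitem{Vo}
N. Vonessen, \emph{Actions of algebraic groups on the spectrum of rational ideals, II}, J. Algebra \textbf{208} (1998), 216--261.

\bibitem{ZS}
O. Zariski and P. Samuel, \emph{Commutative algebra, Vol.~I}, Van Nostrand, Princeton, NJ, 1958.

\end{thebibliography}

\end{document}
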